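# Sharp rates of convergence to equilibrium for symmetric simple exclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric simple exclusion process in $\mathbb Z^d$ started from an arbitrary translation-invariant measure. We bound the relative entropy per site and the Ornstein distance to equilibrium, from above and below, in terms of one random walk average of the initial configuration. For summable covariances the rates are $t^{-d/2}$ and $t^{-d/4}$, which is optimal in every dimension. For mixing initial measures, with no mixing rate, we find the exact asymptotics of the entropy and of the weak and $L_q$ errors. The method consists in revealing the configuration on a random set of sites.

*Keywords:* interacting particle system, relative entropy, Ornstein distance. *Subject classification:* 60K35.

## 1. Introduction

A conservative particle system in infinite volume relaxes slowly, because an excess of particles disappears only by diffusion. The rate should therefore depend on the initial state only through its density fluctuations. We prove this for the symmetric simple exclusion process.

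In this process each site of $\mathbb Z^d$ is empty or holds one particle, and the contents of $x$ and $y$ are exchanged at rate $p(y-x)$. The Bernoulli product measures $\nu_\rho$ are invariant. A translation-invariant ergodic measure of density $\rho$ is attracted to $\nu_\rho$ (Liggett (1985), Chapter VIII).

One has to decide how to measure the convergence. A first possibility is to test against cylinder functions. Ferrari, Galves and Landim (2000), improving on Cancrini and Galves (1995), considered initial measures with a mixing coefficient $O(n^{-\alpha})$, $\alpha>d$. They bounded the weak error by $t^{-d/2}$, and the $q$-th moment of the error by $t^{-d\min\{q,2\}/4}$.

A second, stronger, possibility is to compare the measures globally, through the Ornstein distance or the relative entropy per site. Bertini, Cancrini and Posta (2021) assumed ergodicity and summable covariances, and bounded the Ornstein distance by $t^{-\min\{d/4,1\}}$. They proposed the decay rate of the entropy as a problem, and left open whether the entropy vanishes when the covariances are not summable.

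We follow both directions. Theorem 2.1 assumes only translation invariance. It answers both questions on the entropy, and it replaces the exponent $\min\{d/4,1\}$ by $d/4$. Theorem 2.2 shows that these rates are optimal, and gives the leading terms for the entropy and for cylinder functions.

For the process in equilibrium, polynomial decay of the variance goes back to Bertini and Zegarlinski (1999), and to Janvresse, Landim, Quastel and Yau (1999) for zero range dynamics. Gu and Yang (2025) found the leading term for non-gradient exclusion. Chazottes, Collet and Redig (2008) proved $L_q$ bounds of order $t^{-d/4}$ for initial measures with Gaussian concentration. Chen (2026) describes the law on a finite torus in the cutoff window. Our entropy constant is that of a Gaussian field. A similar Gaussian correction was found for the boundary driven stationary state by Derrida, Lebowitz and Speer (2007); see also Bodineau and Dagallier (2022).

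Several of our tools are borrowed. The comparison with independent walks is that of Ferrari, Galves and Landim. The chain rule in a random order goes back to Kieffer (1975). Bounding long exchanges by the entropy production is the idea of the two blocks estimate of Guo, Papanicolaou and Varadhan (1988). Lemma 3.4 plays the role of the Nash inequalities in the equilibrium works above, and Lemma 3.5 is an analogue of the Blachman–Stam inequality (Blachman (1965)).

## 2. Notation and results

Let $p$ be a symmetric irreducible probability on $\mathbb Z^d$, with $p(0)=0$ and finite covariance matrix $\Sigma$. Denote by $\eta_t$ the exclusion process, by $S(t)$ its semigroup, and by $p_t$ the law at time $t$ of the walk with jump rates $p$ started at $0$. A superscript $xy$ indicates that the values at $x$ and $y$ are exchanged.

Put $\lambda(k)=\sum_z p(z)(1-\cos k\cdot z)$, and let $dk$ be normalized Lebesgue measure on $[-\pi,\pi]^d$. The function $\lambda$ is comparable to $|k|^2$, and $2\lambda(k)\sim k\cdot\Sigma k$ at the origin. Hence
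$$g(t):=p_{2t}(0)=\int e^{-2t\lambda}dk\sim(4\pi t)^{-d/2}(\det\Sigma)^{-1/2},$$
while $\sup_xp_t(x)\le C(1+t)^{-d/2}$ and $|g'(t)|\le C(1+t)^{-1-d/2}$. For a function $F$ of $w\in(0,1)$, set
$$\mathcal I[F]=\pi^{-d/2}\int_{\mathbb R^d}F(e^{-|y|^2})\,dy,\qquad\text{so that }\ \mathcal I[w^n]=n^{-d/2}.$$
In integrals over $k$, the letter $w$ stands for $e^{-2t\lambda(k)}$. If $F$ is continuous on $[0,1]$ and $|F|\le Cw^\epsilon$ for some $\epsilon>0$, dominated convergence gives $\int F(w)\,dk=(\mathcal I[F]+o(1))g(t)$.

Throughout, $\nu$ is a translation-invariant probability measure with density $\rho\in(0,1)$. Write $\mu_t=\nu S(t)$, $\chi=\rho(1-\rho)$, $\bar\eta=\eta-\rho$ and
$$v_t(x)=\sum_yp_t(y-x)\bar\eta_0(y),\qquad V(t)=\mathbb E\,v_t(0)^2,\qquad V_1(t)=\mathbb E|v_t(0)|.$$
Thus $\rho+v_t(x)=\mathbb E[\eta_t(x)\mid\eta_0]$. If $m$ is the spectral measure of the covariance of $\nu$, then $V(t)=\int w\,dm$.

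Let $h(\mu)$ be the relative entropy per site of a translation-invariant $\mu$ with respect to $\nu_\rho$. The Ornstein distance $\bar d(\mu,\nu_\rho)$ is the least value of $\mathbb P[\eta(0)\ne\eta'(0)]$ over translation-invariant couplings. Marton's (1986) inequality states that $2\bar d(\mu,\nu_\rho)^2\le h(\mu)$.

**Theorem 2.1.** *Let $R(t)=V(t/2)+(1+t)^{-d/2}$. For each cylinder function $f$ and each $q\ge1$ there are constants $c(f)$, $c(f,q)$ and $C$, depending on $\nu$ only through $\rho$, such that for all $t>0$:*

*(a) Weak convergence:* $\ |\mu_tf-\nu_\rho f|\le c(f)R(t)$.

*(b) $L_q$ convergence:* $\ \int|S(t)f-\nu_\rho f|^q\,d\nu\le c(f,q)R(t)^{\min\{q/2,1\}}$.

*(c) Entropy:* $\ \frac14V(2t)-g(t)\le h(\mu_t)\le CR(t)$.

*(d) Ornstein distance:* $\ V_1(2t)-\sqrt{g(t)}\le\bar d(\mu_t,\nu_\rho)\le V_1(t/2)+C(1+t)^{-d/4}$.

**Remarks.** Summable covariances give $V=O(g)$. In that case (a) and (b) are the bounds of [FGL] without any mixing hypothesis, and
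$$h(\mu_t)=O(t^{-d/2}),\qquad \bar d(\mu_t,\nu_\rho)=O(t^{-d/4}).$$
The last bound improves [BCP] for every $d\ge5$. By (c), $h(\mu_t)\to0$ if and only if $m(\{0\})=0$, which holds for every ergodic $\nu$. If $V(t)\asymp t^{-\beta}$ with $\beta<d/2$, then $h(\mu_t)\asymp t^{-\beta}$.

We call $\nu$ *mixing* if there is a sequence $\alpha(n)\to0$ such that
$$|\mathrm{Cov}_\nu(f_1,f_2)|\le\alpha(n)\|f_1\|_\infty\|f_2\|_\infty$$
for all cylinder functions whose supports are at distance at least $n$. This is the condition of [FGL] with the rate removed. By Lemma 3.2 below, $m$ then has a continuous density. Its value $\sigma^2$ at the origin is the asymptotic variance per site of the number of particles in a cube.

We call $\nu$ *regular* if it is mixing or if $V(t)=o(t^{-d/2})$. In the second case we put $\sigma=0$. Let $\theta=\sigma^2/\chi$ and $\tilde f(\rho)=\nu_\rho f$.

**Theorem 2.2.** *Let $\nu$ be mixing, let $f$ be a cylinder function and let $G$ be a standard Gaussian variable. As $t\to\infty$:*

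*(a)* $\ g(t)^{-1}(\mu_tf-\nu_\rho f)\to\frac12(\sigma^2-\chi)\tilde f''(\rho)$.

*(b) For every $q\ge1$,* $\ g(t)^{-q/2}\int|S(t)f-\nu_\rho f|^q\,d\nu\to|\sigma\tilde f'(\rho)|^q\,\mathbb E|G|^q$.

*(c)* $\ g(t)^{-1}h(\mu_t)\to\frac12\,\mathcal I\big[(\theta-1)w-\log(1+(\theta-1)w)\big]$.

*(d) If $\sigma^2\ne\chi$, then $\bar d(\mu_t,\nu_\rho)\asymp t^{-d/4}$.*

*Parts (c) and (d) hold for every regular $\nu$.*

**Remarks.** The limit in (c) is positive unless $\theta=1$. For $\theta\le2$ it equals $\frac12\sum_{n\ge2}(1-\theta)^nn^{-1-d/2}$. A nonconstant periodic configuration, shifted uniformly at random, has exponentially decaying $V$. For it, whatever the pattern and the density,
$$h(\mu_t)\sim\tfrac12\{\zeta(1+d/2)-1\}\,p_{2t}(0).$$
For $q>2$, part (b) replaces the order $t^{-d/2}$ of [FGL] by $t^{-dq/4}$. We do not identify a limiting constant in (d). When $\sigma^2=\chi$, parts (a) and (c) give only $o(t^{-d/2})$.

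The upper bounds on the entropy are obtained in finite volume, conditionally on the initial configuration. Restrict a sample of $\nu$ to a cube of side $N$, regard it as a configuration on the torus $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$, and shift it uniformly at random. Starting from this $\eta_0$, run the process with the periodized rates. Define
$$H_N(t)=N^{-d}\,\mathbb E\,H\big(\mathrm{Law}(\eta_t\mid\eta_0)\,\big|\,\nu_\rho\big),\qquad \bar H(t)=\limsup_{N\to\infty}H_N(t),$$
where $H(\cdot|\cdot)$ is relative entropy. The function $H_N$ is nonincreasing and at most $\log2$.

For fixed $t$, the law of $(\eta_0,\eta_t)$ converges locally to the one on $\mathbb Z^d$. Relative entropy with respect to a product measure is superadditive. Therefore, with $I$ denoting mutual information on the torus,
$$h(\mu_t)\le\liminf_{N\to\infty}\big\{H_N(t)-N^{-d}I(\eta_0;\eta_t)\big\}.\tag{2.1}$$

**Theorem 2.3.** *(a) There is $C=C(p,\rho)$ such that $\bar H(t)\le CR(t)$ for all $t>0$.*

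*(b) If $\nu$ is regular, then* $\ \limsup_{t\to\infty}\bar H(t)/g(t)\le\frac12\mathcal I[(\theta-1)w-\log(1-w)]$.

## 3. Proofs

We begin with the comparison formula. For a finite set $A$, let $\phi_A=\prod_{x\in A}\bar\eta(x)$, and let $A_t$ be the exclusion process started from $A$. Differentiating $s\mapsto E\prod_{x\in A_{t-s}}v_s(x)$ and using self-duality gives
$$S(t)\phi_A=\prod_{x\in A}v_t(x)-\mathcal E_t^A,\tag{3.1}$$
where
$$\mathcal E^A_t=\int_0^tE\sum_{\{y,z\}\subset A_{t-s}}p(z-y)\,(v_s(z)-v_s(y))^2\prod_{x\in A_{t-s}\setminus\{y,z\}}v_s(x)\,ds .$$
Here $E$ averages over the dual process only. This is Theorem 2.2 of [FGL], written for $\bar\eta$. The same identity with $\rho$ replaced by $0$ yields Liggett's inequality
$$\mathbb E\Big[\prod_{x\in A}\eta_t(x)\,\Big|\,\eta_0\Big]\le\prod_{x\in A}\mathbb E[\eta_t(x)\mid\eta_0].\tag{3.2}$$

**Lemma 3.1.** *For $q\ge1$, with $C$ depending only on $p$ and $|A|$,*
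$$\|\mathcal E_t^A\|_q\le C\int_0^t(1+t-s)^{-d/2}\sum_zp(z)\|v_s(z)-v_s(0)\|_{2q}^2\,ds.\tag{3.3}$$
*Moreover, for summable $a$, on $\mathbb Z^d$ or on a torus,*
$$\Big\|\sum_xa(x)\{\bar\eta_t(x)-v_t(x)\}\Big\|_q\le C_q\|a\|_2.\tag{3.4}$$

*Proof.* By (3.2) for the process started from $A$,
$$P[B\subset A_t]\le\prod_{y\in B}\sum_{x\in A}p_t(y-x).\tag{3.5}$$
Hence $\sum_yP[y,y+z\in A_t]\le C(1+t)^{-d/2}$ for $z\ne0$. Since $|v_s|\le1$, (3.3) follows.

For (3.4) we may assume $a\ge0$. Expand $\prod_x\{1+(e^{a(x)}-1)\eta_t(x)\}$ and use (3.2). Given $\eta_0$, the exponential moments are then at most those of independent variables with the same means. The same holds for the holes, so Hoeffding's bound applies to both tails. ∎

**Lemma 3.2.** *Let $\nu$ be mixing.*

*(a) For $q<\infty$, $\|\sum_xa(x)\bar\eta(x)\|_{L_q(\nu)}\le C_q\|a\|_2$.*

*(b) The measure $m$ has a continuous density.*

*(c) For bounded Riemann integrable $\varphi$ of compact support, the variables $t^{-d/4}\sum_x\varphi(x/\sqrt t)\bar\eta(x)$ converge jointly in law to white noise of variance $\sigma^2$. Also, $v_t(0)/\sqrt{g(t)}$ converges in law to $\sigma G$.*

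*Proof.* These facts are known; we recall the arguments. Following Bradley (1993), take cylinder functions $f_1,f_2$ with supports at distance at least $n$ and with correlation $c$. Sum many very distant translates of the pair. The two normalized sums have supports at distance at least $n$, and their law is close to a Gaussian law with correlation $c$. The covariance of their signs is then close to $\frac2\pi\arcsin c$. Thus $|c|\le\pi\alpha(n)/2$.

For (a) we follow Bryc and Smoleński (1993), and take $q\ge2$. Interpolating between $L_2$ and $L_\infty$, we find $n$ with the following property. Conditioning a centered function of a set of sites on sites at distance at least $n$ divides its $L_q$ norm by at least $2$.

We may suppose $a$ supported on a coset of $n\mathbb Z^d$. Given signs $\epsilon_x$, split the sum as $X_++X_-$. Conditioning $X_+-X_-$ on the sites of either sign gives
$$\|X_\pm\|_q\le\|X_+-X_-\|_q+\tfrac12\|X_\mp\|_q.$$
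So $\|X_++X_-\|_q\le4\|\sum_x\epsilon_xa(x)\bar\eta(x)\|_q$. Average over the signs and use Khintchine's inequality.

Bradley (1992) proved that a stationary square integrable field whose maximal correlation between sets at distance $n$ tends to zero has a continuous spectral density. He also proved that its sums over cubes obey the central limit theorem when this density is positive at the origin. If the density vanishes there, the normalized sums tend to zero in $L_2$.

Sums over cubes separated by corridors are asymptotically independent. Thus (c) holds for step functions, and extends by (a). The statement on $v_t$ follows in the same way from the local limit theorem in $\ell^2$. ∎

In particular, for every regular $\nu$,
$$V(t)=O(g(t)),\qquad \mathbb E|v_t(0)|^3=o(g(t)),\tag{3.6}$$
and $v_t(0)^2/g(t)$ is uniformly integrable. We shall also use two elementary estimates, obtained by splitting the integrals at $t/2$:
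$$\int_0^t\frac{(1+s)^{-1-d/2}}{(1+t-s)^{d/2}}\,ds\le Cg(t),\qquad \lim_{t\to\infty}\,\sup_{\lambda\ge0}\int_0^t\frac{\lambda e^{-2s\lambda}}{(1+t-s)^{d/2}}\,ds=0.\tag{3.7}$$

**Proof of Theorem 2.1 (a), (b).** Write $f=\nu_\rho f+\sum_{A\ne\emptyset}f_A\phi_A$, a finite sum. If $|A|=1$, then $S(t)\phi_A$ has mean zero and second moment $V(t)$.

Let $|A|\ge2$. We have $\sum_zp(z)\|v_s(z)-v_s(0)\|_2^2=-V'(s)$. Splitting (3.3) at $t/2$ gives $\|\mathcal E_t^A\|_1\le CR(t)$. By (3.1),
$$\|S(t)\phi_A\|_2^2\le\|S(t)\phi_A\|_1\le C(|A|)R(t).\tag{3.8}$$
This proves (a), and (b) for $q=2$. Hölder's inequality covers $q<2$, and boundedness covers $q>2$. ∎

Let $c_t(z)$ be the covariance function of $\mu_t$. Let $n_t$ be its spectral measure minus $\chi\,dk$, so that $n_t$ has Fourier coefficients $c_t(z)\mathbf 1\{z\ne0\}$.

**Lemma 3.3.** *If $\nu$ is regular, then $n_t=w\,n_0-b_t\,dk$ with $\sup_k|b_t|\to0$, and $n_t$ has total variation $O(g(t))$. If $F$ is continuous on $[0,1]$ and $|F|\le Cw^\epsilon$ for some $\epsilon>0$, then for fixed $z$*
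$$\int F(w)\cos(k\cdot z)\,dn_t=\big\{(\sigma^2-\chi)\,\mathcal I[wF]+o(1)\big\}g(t).\tag{3.9}$$

*Proof.* For $z\ne0$ we have $\partial_tc_t(z)=2\sum_{y\ne-z}p(y)\{c_t(z+y)-c_t(z)\}$. In Fourier variables this gives the stated formula, with
$$b_t(k)=2\int_0^te^{-2(t-s)\lambda(k)}\sum_zp(z)(1-\cos k\cdot z)\,c_s(z)\,ds.$$
By (3.8), $|c_s(z)|\le C(1+s)^{-d/2}$ uniformly in $z\ne0$. Then (3.7) gives $\sup|b_t|\to0$ and $\int|b_t|\,dk=O(g(t))$. The remaining claims follow from $n_0=m-\chi\,dk$, using either the continuity of the density of $m$ or $V=o(g)$. ∎

**Proof of Theorem 2.2 (a), (b).** Note that $\sum_{|A|=j}f_A=\tilde f^{(j)}(\rho)/j!$. By Lemma 3.2 (a),
$$\|v_s(0)\|_q^2\le Cg(s),\qquad\sum_zp(z)\|v_s(z)-v_s(0)\|_q^2\le C|g'(s)|.$$
So (3.1), (3.3) and (3.7) give $\|S(t)\phi_A\|_q=O(g(t))$ for $|A|\ge2$. Also $\|v_t(x)-v_t(0)\|_q=o(\sqrt{g(t)})$ for fixed $x$. Thus $S(t)f-\nu_\rho f=\tilde f'(\rho)v_t(0)+o(\sqrt{g(t)})$ in every $L_q$, and (b) follows from Lemma 3.2.

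For (a), first take $A=\{0,z\}$. The expectation of (3.1) is linear in the spectral measure of the initial law, and it vanishes when this measure is $\chi\,dk$. Starting the process from $\mu_t$, we therefore obtain
$$\Big|c_{2t}(z)-\int w\cos(k\cdot z)\,dn_t\Big|\le C\int\!\!\int_0^t\frac{\lambda e^{-2s\lambda}}{(1+t-s)^{d/2}}\,ds\,d|n_t|=o(g(t)).$$
By (3.9), $c_{2t}(z)=(\sigma^2-\chi+o(1))g(2t)$.

It remains to show that $\mu_t\phi_A=o(g(t))$ for $|A|\ge3$. The product in (3.1) contributes $O(g^{3/2})$. Fix $M$ and $K$. In $\mathbb E\,\mathcal E_t^A$, the times $s\ge M$ contribute at most $C(M^{-d/2}+o(1))g(t)$. For $s\le M$, the pairs with $|z-y|>K$ contribute at most $CMg(t)\sum_{|z|>K}p(z)$.

By (3.5), the probability that $A_{t-s}$ contains two different pairs at distance at most $K$ is $O(t^{-d})$. Outside this event, if $|z-y|\le K$, any third point $x$ is farther than $K$ from all the other points. The variable $v_s(x)$ is centered. Uniformly in $s\le M$, all the factors are approximated in supremum norm by cylinder functions. By mixing, the $\nu$-expectation of the product in $\mathcal E_t^A$ is then uniformly small for large $K$. These terms contribute $Mg(t)$ times a quantity which vanishes as $K\to\infty$. Let $t$, $K$ and $M$ tend to infinity, in this order. ∎

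We turn to the entropy, and work on $\mathbb T_N$. Put $\pi_t(\eta)=\mathbb P[\eta_t=\eta\mid\eta_0]$ and
$$D_t(z)=\mathbb E\sum_\eta\Big(\sqrt{\pi_t(\eta^{0z})}-\sqrt{\pi_t(\eta)}\Big)^2,\qquad D_t=\sum_{z\in\mathbb Z^d}p(z)D_t(z).$$
Then
$$D_t\le-H_N'(t),\qquad D_t(z)\le C|z|^2D_t.\tag{3.10}$$
The first bound follows from $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ and translation invariance. For the second, irreducibility lets us write the transposition of $0$ and $z$ as a product of at most $C|z|$ transpositions, with displacements in a fixed finite subset of the support of $p$. Each acts isometrically on $\ell^2$, and the triangle inequality applies.

Let $\Gamma$ be an independent random set containing each site independently with probability $r$. Let $\mathcal F$ be generated by $\eta_0$, $\Gamma$ and the restriction of $\eta_t$ to $\Gamma$. Set $u(x)=\mathbb E[\bar\eta_t(x)\mid\mathcal F]$, and write $\mathbb E_r$ for expectation given $0\notin\Gamma$.

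Let $\psi(u)$ be the relative entropy of Bernoulli$(\rho+u)$ with respect to Bernoulli$(\rho)$. It satisfies
$$2u^2\le\psi(u)\le u^2/\chi,\qquad\psi(u)\le u^2/(2\chi)+C|u|^3.$$
Order the sites by independent uniform labels and apply the chain rule. This gives
$$H_N(t)=\int_0^1\mathbb E_r\psi(u(0))\,dr.\tag{3.11}$$
By Jensen's inequality the integrand is nondecreasing in $r$.

**Lemma 3.4.** *For every fixed value of $\Gamma$ and $x,y\notin\Gamma$,*
$$\mathbb E\big[(u(x)-u(y))^2\mid\Gamma\big]\le D_t(y-x).\tag{3.12}$$
*For $q=2,3$ and integers $1\le\ell\le N$,*
$$\mathbb E_r|u(0)|^q\le C\big\{\ell^2D_t+\mathbb E|v_t(0)|^q+((1-r)\ell^d)^{-q/2}\big\}.\tag{3.13}$$
*For $L\ge1$ and $0<\delta\le1$,*
$$\int_{1-\delta}^1\mathbb E_r\psi(u(0))\,dr\le C\delta^{1/4}\big\{L^2D_t+\mathbb E\,v_t(0)^2+L^{-d}\big\}+C(L/N)^4.\tag{3.14}$$

*Proof.* Fix $\eta_0$ and a value of $\eta_t$ on $\Gamma$, of conditional probability $P$. Let $\sum'$ run over the configurations with this restriction. By the Schwarz inequality,
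$$P\,|u(x)-u(y)|\le\tfrac12{\sum}'|\pi_t-\pi_t^{xy}|\le\Big\{P\,{\sum}'\big(\sqrt{\pi_t}-\sqrt{\pi_t^{xy}}\big)^2\Big\}^{1/2}.$$
Square, divide by $P$ and sum to get (3.12).

Let $B\ni0$ be a cube of side $\ell$, and let $T$ be the average of $\bar\eta_t$ over $B\setminus\Gamma$. Then $\mathbb E[T\mid\mathcal F]$ is the average of $u$ over the same set. By (3.10) and (3.12),
$$\mathbb E_r\big(u(0)-\mathbb E[T\mid\mathcal F]\big)^2\le C\ell^2D_t.$$
By (3.4), $\mathbb E[|T|^q\mid\Gamma]\le C|B\setminus\Gamma|^{-q/2}+C\,\mathbb E|v_t(0)|^q$. A binomial computation gives $\mathbb E_r|B\setminus\Gamma|^{-2}\le2((1-r)\ell^d)^{-2}$. Since $|a|^q\le4(a-b)^2+8|b|^q$ for $|a|\le1$, (3.13) follows.

Finally, use (3.13) with $q=2$ and $\ell=\lceil L(1-r)^{-1/4}\rceil$. The resulting singularities $(1-r)^{-1/2}$ and $(1-r)^{d/4-1}$ are integrable. The values of $r$ for which $\ell>N$ have measure at most $(2L/N)^4$, and $\psi$ is bounded. This proves (3.14). ∎

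**Proof of Theorem 2.3 (a).** On the torus, $\mathbb E\,v_s(0)^2$ is nonincreasing in $s$ and converges to $V(s)$ as $N\to\infty$. Take $\delta=1$ in (3.14). For $s\ge t/2$,
$$H_N(s)\le-CL^2H_N'(s)+C\big\{\mathbb E\,v_{t/2}(0)^2+L^{-d}+(L/N)^4\big\}.$$
Put $t_0=t/2$ and $t_{j+1}=t_j+C_14^j$, with $C_1$ large. Integrate over $[t_j,t_{j+1}]$ with $L=2^j$, and let $N\to\infty$:
$$\bar H(t_{j+1})\le2^{-d-1}\bar H(t_j)+C\{V(t/2)+2^{-jd}\}.$$
Since $\bar H\le\log 2$, induction gives $\bar H(t_j)\le C\{V(t/2)+2^{-jd}\}$. Take the largest $j$ with $t_j\le t$. ∎

**Proof of Theorem 2.1 (c).** The upper bound follows from (2.1) and Theorem 2.3 (a).

For the lower bound we return to $\mathbb Z^d$. The chain rule in large cubes and martingale convergence give (3.11) for $h(\mu_t)$, with $\eta_0$ omitted from $\mathcal F$. Let $\psi^*(y)=\log\nu_\rho(e^{y\bar\eta(0)})$, so that $\psi(u)\ge uy-\psi^*(y)$. For an even summable $a$, with Fourier transform $\hat a$, put
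$$Y=\sum_{x\in\Gamma\setminus\{0\}}a(x)\bar\eta_t(x).$$
Computing $\mathbb E[\bar\eta_t(0)Y]$, we obtain
$$\mathbb E_r\psi(u(0))\ge r\int\hat a\,dn_t-\mathbb E\,\psi^*(Y).\tag{3.15}$$
The same sum over all of $\Gamma$ differs from $Y$ by at most $|a(0)|$, and has second moment
$$r\chi\int\hat a^2\,dk+r^2\int\hat a^2\,dn_t.\tag{3.16}$$

Choose $a=p_{2t}$, so that $\hat a=w$. Let $Q=\mathbb E(\sum_xp_t(x)\bar\eta_t(x))^2$. Conditioning on $\eta_0$ shows that $Q\ge V(2t)$. We have $\int w\,dn_t=Q-\chi g(t)$, and (3.16) is at most $Q+\chi g(t)$. Hence $\mathbb EY^2\le2Q+\frac52g(t)$. Using $\psi^*(y)\le y^2/8$ and integrating (3.15) in $r$, we get $h(\mu_t)\ge Q/4-g(t)$. ∎

**Proof of Theorem 2.1 (d).** Let $(\eta,\eta')$ be a translation-invariant coupling of $\mu_t$ and $\nu_\rho$. Then
$$\mathbb P[\eta(0)\ne\eta'(0)]\ge\mathbb E\Big|\sum_xp_t(x)\{\eta(x)-\eta'(x)\}\Big|\ge V_1(2t)-\sqrt{\chi g(t)},$$
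which is the lower bound.

For the upper bound let $s=t/2$. Given $(\eta_0,\eta_s)$, modify the sites independently. If $v_s(x)>0$, remove a particle at $x$ with probability $v_s(x)/(\rho+v_s(x))$. If $v_s(x)<0$, fill a hole at $x$ with probability $|v_s(x)|/(1-\rho-v_s(x))$. The density of changed sites is $V_1(s)$.

Given $\eta_0$, each new variable has mean $\rho$. Distinct new variables are negatively correlated by (3.2), because their conditional means are increasing affine functions of the old ones. The new law $\nu'$ is thus translation-invariant with nonpositive off-diagonal covariances, and its function $V$ is at most $\chi g$.

By part (c) and Marton's inequality, $\bar d(\nu'S(s),\nu_\rho)\le C(1+t)^{-d/4}$. Running the old and new configurations with the same exchanges preserves the density of discrepancies, so $\bar d(\mu_t,\nu'S(s))\le V_1(s)$. ∎

The exact constant requires an estimate for each Fourier mode. We work again on $\mathbb T_N$. For $k\in(2\pi/N)\mathbb Z^d$, let
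$$Z=\sum_xe^{ik\cdot x}\bar\eta_t(x),\qquad U=\mathbb E[Z\mid\mathcal F],\qquad X=Z-U,$$
and define $M_t(k)$, $\kappa_t(k)$ and $\omega_t$ by
$$M_t=N^{-d}\mathbb E|X|^2=(1-r)\chi(1-\kappa_t),\qquad\omega_t^2=\mathbb E_ru(0)^2.$$

**Lemma 3.5.** *Let $\delta\le r\le1-\delta$, $0<t_0<t$ and $w_0=e^{-2(t-t_0)\lambda(k)}$. Then*
$$\kappa_t(k)\le\frac{(1-r)w_0}{1-rw_0}+C_\delta\,(1+t\lambda(k))\sqrt{H_N(t_0)}.$$

*Proof.* Constants in this proof may depend on $\delta$.

We use a theorem of Borcea, Brändén and Liggett (2009): the law of $\eta_t$ given $\eta_0$ is strongly Rayleigh. In particular, it remains pairwise negatively correlated after conditioning on the values in any set of sites. The number of particles is fixed, so every such conditional law satisfies
$$\sum_y|\mathrm{Cov}(\eta(x),\eta(y))|=2\,\mathrm{Var}\,\eta(x).$$
Consequently $M_t\le1/2$ and $-C\le\kappa_t\le1$. Moreover, revealing one more site changes the conditional mean of $Z$ by at most $2$.

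Let $\Gamma$ be carried by the same exchanges as $\eta$. At each time it is still a Bernoulli set independent of $(\eta_0,\eta_t)$, so $M_t$ is unchanged. Let $\mathcal L$ be the generator of the pair $(\eta_t,\Gamma_t)$; the superscript $xy$ now acts on both components.

For $t>0$, all states with the right number of particles have positive probability. So $U$ is a function of $\eta_0$ and of the observed data which is smooth in $t$. The variables $\partial_tU$ and $\mathcal LU$ are $\mathcal F$-measurable, hence orthogonal to $X$. Since $\mathcal LZ=-\lambda Z$, translation invariance gives
$$M_t'=-2\lambda M_t+\tfrac12\sum_zp(z)\,\mathbb E|X^{0z}-X|^2.\tag{3.17}$$

Fix $x\ne y$, omit the index $t$, and put $\gamma=e^{ik\cdot y}-e^{ik\cdot x}$. Define
$$\varphi=\mathbf 1_{x\in\Gamma}\bar\eta(x)-\mathbf 1_{y\in\Gamma}\bar\eta(y),\qquad\varphi'=\mathbf 1_{x\notin\Gamma}\bar\eta(x)-\mathbf 1_{y\notin\Gamma}\bar\eta(y),$$
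so that
$$\Delta:=X^{xy}-X=\gamma(\varphi+\varphi')-(U^{xy}-U).$$
We test $\Delta$ against the two orthogonal variables
$$J_1=\varphi'-\mathbb E[\varphi'\mid\mathcal F],\qquad J_2=\mathbb E[J\mid\mathcal F],\qquad\text{where } J=\frac{1-r}r\varphi-\varphi'.$$
We have $\|\mathbb E[\varphi'\mid\mathcal F]\|_2\le2\omega$. Since $\varphi$ is $\mathcal F$-measurable and $\mathbb E[\varphi\varphi']=-2r(1-r)\mathbb E[\bar\eta(x)\bar\eta(y)]$, this implies $\mathbb E[\bar\eta(x)\bar\eta(y)]=O(\omega)$. Therefore, up to errors $O(\omega)$,
$$\mathbb EJ_1^2=2(1-r)\chi,\qquad\mathbb EJ_2^2=\frac{2(1-r)^2\chi}r,\qquad\mathbb E[(\varphi+\varphi')J_2]=2(1-r)\chi.\tag{3.18}$$
Also $\mathbb E[\Delta J_1]=\gamma\,\mathbb EJ_1^2$, because $\varphi$ and $U^{xy}-U$ are $\mathcal F$-measurable.

We next compute $\mathbb E[(U^{xy}-U)J_2]=\mathbb E[(U^{xy}-U)J]$. The variable $\mathbf 1_{x\in\Gamma}\bar\eta(x)$ is $\mathcal F$-measurable, and $\Gamma$ is independent of $\eta$. Hence
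$$\mathbb E\big[U\,(r^{-1}\mathbf 1_{x\in\Gamma}-1)\bar\eta(x)\big]=\mathbb E[X\bar\eta(x)]=e^{ik\cdot x}M,$$
where the last equality uses translation invariance. Subtracting the same identity at $y$ gives $\mathbb E[UJ]=-\gamma M$.

Let $\mathcal F'$ be generated by $\eta_0$ and the observed data outside $\{x,y\}$, and let $U_0=U-\mathbb E[Z\mid\mathcal F']$. Then $|U_0|\le4$ and $\mathbb E[J\mid\mathcal F']=0$. Given $\mathcal F'$, the law of $(\eta(x),\eta(y),\mathbf 1_{x\in\Gamma},\mathbf 1_{y\in\Gamma})$ differs from its image under the exchange by at most $|\mathbb E[\eta(x)-\eta(y)\mid\mathcal F']|$ in total variation. By (3.12), applied to $\Gamma\setminus\{x,y\}$, this quantity has mean at most $\sqrt{D(y-x)}$.

Apply this to the bounded function $U_0J$, and note that $J^{xy}=-J$. We get
$$\mathbb E[(U^{xy}-U)J]=-2\,\mathbb E[U_0J]+O\big(\sqrt{D(y-x)}\big)=2\gamma M+O\big(\sqrt{D(y-x)}\big).$$
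With (3.18), this yields
$$\mathbb E[\Delta J_2]=\gamma\{2(1-r)\chi\kappa+O(\omega)\}+O\big(\sqrt{D(y-x)}\big).$$

Now use $|\Delta|^2\ge2\,\mathrm{Re}(\bar\gamma\Delta)K-|\gamma|^2K^2$ with $K=J_1+\frac{r\kappa}{1-r}J_2$:
$$\mathbb E|\Delta|^2\ge|\gamma|^2\{2(1-r)\chi+2r\chi\kappa^2-C\omega\}-C|\gamma|\sqrt{D(y-x)}.$$
Insert this in (3.17). Since $\frac12\sum_zp(z)|e^{ik\cdot z}-1|^2=\lambda$, the Schwarz inequality gives
$$\kappa_t'\le-2\lambda\Big(\kappa_t+\frac r{1-r}\kappa_t^2\Big)+C\lambda\omega_t+C\sqrt{\lambda D_t}.$$

The function $\kappa^*=(1-r)w_0/(1-rw_0)$ is positive, solves this equation without the last two terms, and equals $1$ at $t_0$. Whenever $\kappa>\kappa^*$, the derivative of $\kappa-\kappa^*$ is at most those two terms. Finally $\int_{t_0}^tD_s\,ds\le H_N(t_0)$ by (3.10), and $2(1-r)\omega_s^2\le H_N(s)$ by monotonicity of the integrand in (3.11). Integrating in time proves the lemma. ∎

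**Proof of Theorem 2.3 (b).** Fix small $\delta,\epsilon>0$, and let $\delta\le r\le1-\delta$. We write "err" for a quantity whose $\limsup_N$ is at most $o(g(t))$, uniformly in such $r$. By (3.6) and (3.13) with $\ell=\lceil\sqrt{\epsilon t}\,\rceil$,
$$\mathbb E_r|u(0)|^3\le C\epsilon tD_t+\mathrm{err}.\tag{3.19}$$

Let $a$ be the periodization of $p_{\epsilon t}$, so that $\hat a^2=w^\epsilon$. Put $T=\sum_{x\notin\Gamma}a(x)\bar\eta_t(x)$ and $\tau=\sum_{x\notin\Gamma}a(x)$. Then
$$\tau\sum_{x\notin\Gamma}a(x)u(x)^2=\mathbb E[T\mid\mathcal F]^2+\tfrac12\sum_{x,y\notin\Gamma}a(x)a(y)(u(x)-u(y))^2.$$
The last term has mean at most $C\epsilon tD_t$, by (3.10) and (3.12). By Young's inequality, replacing $\tau$ with $1-r$ on the left changes the mean by at most $\mathbb E|\tau-(1-r)|^3+\mathbb E_r|u(0)|^3$. The first of these terms is at most $C\|a\|_2^3$. Hence
$$(1-r)^2\omega_t^2\le\mathbb E\big(\mathbb E[T\mid\mathcal F]^2\big)+C\epsilon tD_t+\mathrm{err}.$$

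The mean of $\mathrm{Var}(T\mid\mathcal F)$ is $N^{-d}\sum_kw^\epsilon M_t(k)$. Subtracting it from $\mathbb ET^2$ gives
$$\mathbb E\big(\mathbb E[T\mid\mathcal F]^2\big)=(1-r)^2\sum_{x\ne y}a(x)a(y)\,\mathbb E[\bar\eta_t(x)\bar\eta_t(y)]+(1-r)\chi N^{-d}\sum_kw^\epsilon\kappa_t(k).$$
As $N\to\infty$ the first sum tends to $\int w^\epsilon dn_t$, which is evaluated in (3.9). For the second, use Lemma 3.5 with $t_0=\sqrt t$, noting that $\bar H(\sqrt t)\to0$ by part (a). We obtain
$$\omega_t^2\le\chi\,\mathcal I\Big[w^\epsilon\Big((\theta-1)w+\frac w{1-rw}\Big)\Big]g(t)+C_\delta\,\epsilon tD_t+\mathrm{err}.$$
The expression in parentheses is nonnegative, so we may drop the factor $w^\epsilon$. Its integral over $r\in(0,1)$ is $(\theta-1)w-\log(1-w)$.

Let $\Theta$ be the bound claimed in the theorem. In (3.11), treat $[\delta,1-\delta]$ by the last estimate, by (3.19) and by $\psi(u)\le u^2/(2\chi)+C|u|^3$. The interval $[0,\delta]$ contributes at most $\delta H_N(t)$, by monotonicity. On $[1-\delta,1]$ use (3.14) with $L=\sqrt t$. Altogether,
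$$H_N(t)\le(\Theta+C\delta^{1/4})g(t)+(C_\delta\epsilon+C\delta^{1/4})\,tD_t+\mathrm{err}.$$

Fix $\beta<1$ and average this inequality over times in $[\beta t,t]$. The average of $H_N$ is at least $H_N(t)$, and that of $sD_s$ is at most $H_N(\beta t)/(1-\beta)$. Fatou's lemma for the $\limsup_N$ applies because $H_N\le\log2$. Using part (a), we get
$$\limsup_{t\to\infty}\frac{\bar H(t)}{g(t)}\le\beta^{-d/2}\Big\{\Theta+\frac{C_\delta\epsilon+C\delta^{1/4}}{1-\beta}\Big\}.$$
Let $\epsilon\to0$, then $\delta\to0$, then $\beta\to1$. ∎

In view of (2.1), we still need the information that $\eta_t$ retains about $\eta_0$.

**Lemma 3.6.** *If $\nu$ is regular, then*
$$\liminf_{t\to\infty}\,\liminf_{N\to\infty}\frac{I(\eta_0;\eta_t)}{N^dg(t)}\ge\frac12\,\mathcal I\Big[\log\frac{1+(\theta-1)w}{1-w}\Big].$$

*Proof.* The right side vanishes if $\sigma=0$, so assume that $\nu$ is mixing and $\sigma>0$. Conditioning on the random shift can only decrease $I$, since $\eta_t$ depends on the shift only through $\eta_0$. We therefore drop the shift.

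Fix $L,K,\delta>0$. For $\xi\in(2\pi/L)\mathbb Z^d$ with $|\xi|\le K$, consider the orthonormal functions
$$\varphi_\xi(y)=L^{-d/2}(\cos\xi\cdot y+\sin\xi\cdot y)\,\mathbf 1_{[0,L)^d}(y).$$
On $\mathbb Z^d$, put $Y_\xi=t^{-d/4}\sum_x\varphi_\xi(x/\sqrt t)\bar\eta_0(x)$, and define $Y'_\xi$ in the same way from $\eta_t$. Let $w_\xi=e^{-\xi\cdot\Sigma\xi}$. By Lemmas 3.2 and 3.3, as $t\to\infty$ and then $L\to\infty$,
$$\mathbb EY_\xi^2\to\sigma^2,\qquad\mathbb E[Y_\xi Y'_\xi]-\sigma^2\sqrt{w_\xi}\to0,\qquad\mathbb E(Y'_\xi)^2-\chi\{1+(\theta-1)w_\xi\}\to0.$$
The convergence is uniform in $\xi$, because the Fourier transform of $\varphi_\xi$ concentrates at $\pm\xi$. Let $e_\xi$ be the mean square error of the best linear prediction of $Y_\xi$ from $Y'_\xi$. In the same limit,
$$e_\xi-\frac{\sigma^2(1-w_\xi)}{1+(\theta-1)w_\xi}\to0.\tag{3.20}$$

Pack the original cube of side $N$ with cubes of side $\ell=\lceil L\sqrt t+t^{1/4}\rceil$. In each of them form the translate of the vector $(Y_\xi)$, and add independent Gaussian noise of variance $\delta^2$ to each coordinate. Call the whole family $\tilde Y$. With $\mathsf h$ denoting differential entropy, data processing gives
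$$I(\eta_0;\eta_t)\ge\mathsf h(\tilde Y)-\mathsf h(\tilde Y\mid\eta_t).$$

By subadditivity and Gaussian maximality, $\mathsf h(\tilde Y\mid\eta_t)$ is at most $\sum_\xi\frac12\log2\pi e(e_\xi+\delta^2)$ per cube, asymptotically as $N\to\infty$. Indeed, the prediction errors on the torus are bounded for fixed $t$. They approach $e_\xi$ in all but a vanishing fraction of the cubes.

By the chain rule, $\mathsf h(\tilde Y)$ per cube is at least the entropy of one noisy vector given $\eta_0$ at all sites at distance at least $t^{1/4}$ from its support. This equals the entropy of the noise plus the conditional mutual information between the vector and its noisy version.

By mixing and Lemma 3.2 (c), the conditional law of $(Y_\xi)$ converges weakly, in probability, to that of independent $N(0,\sigma^2)$ variables. Mutual information is nonnegative and weakly lower semicontinuous. By Fatou's lemma, the entropy per cube is therefore at least $\sum_\xi\frac12\log2\pi e(\sigma^2+\delta^2)-o(1)$ as $t\to\infty$. Hence
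$$\liminf_{N\to\infty}N^{-d}I(\eta_0;\eta_t)\ge\ell^{-d}\Big\{\sum_\xi\frac12\log\frac{\sigma^2+\delta^2}{e_\xi+\delta^2}-o(1)\Big\}.$$

Multiply by $t^{d/2}$, and let $t\to\infty$ and then $L\to\infty$. By (3.20) the right side becomes an integral over $|\xi|\le K$ with respect to $d\xi/(2\pi)^d$. Let $\delta\to0$ and $K\to\infty$ by monotone convergence. The lemma follows from the identity $(2\pi)^{-d}\int F(w_\xi)\,d\xi=\mathcal I[F]\lim_tt^{d/2}g(t)$. ∎

**Proof of Theorem 2.2 (c).** The upper bound follows from (2.1), Theorem 2.3 (b) and Lemma 3.6.

For the lower bound, fix $r\in(0,1)$ and put $\beta=(\theta-1)w$. Use (3.15) with $\hat a=F(w)$, where $F$ is a polynomial vanishing at $0$. Then $a$ is a finite combination of the kernels $p_{2jt}$. So $\|a\|_1=O(1)$, while $\|a\|_2^2$ and $|a(0)|$ are $O(g(t))$. By (3.4) and (3.6), $\mathbb E|Y|^3=o(g(t))$.

Since $\psi^*(y)\le\chi y^2/2+C|y|^3$, formulas (3.9), (3.15) and (3.16) give
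$$\liminf_{t\to\infty}\frac{\mathbb E_r\psi(u(0))}{g(t)}\ge\mathcal I\Big[r\chi\beta F-\tfrac12r\chi^2(1+r\beta)F^2\Big].$$
Let $F(w)/w$ approach $(\theta-1)/\{\chi(1+r\beta)\}$ uniformly on $[0,1]$. The right side tends to $\frac12\mathcal I[r\beta^2/(1+r\beta)]$. Fatou's lemma and the identity
$$\int_0^1\frac{r\beta^2}{1+r\beta}\,dr=\beta-\log(1+\beta)$$
complete the proof. ∎

**Proof of Theorem 2.2 (d).** The upper bound follows from Theorem 2.1 (d) and (3.6).

For the lower bound let $Z_t(\eta)=g(t)^{-1/2}\sum_xp_t(x)\bar\eta(x)$. Its variance under $\nu_\rho$ is $\chi$. By (3.9), its variance under $\mu_t$ tends to $\chi+2^{-d/2}(\sigma^2-\chi)\ne\chi$. Under both measures $Z_t^2$ is uniformly integrable, by (3.4) and the uniform integrability of $v_{2t}(0)^2/g(t)$.

In an optimal translation-invariant coupling,
$$\mathbb E|Z_t(\eta)-Z_t(\eta')|\le\bar d(\mu_t,\nu_\rho)/\sqrt{g(t)}.$$
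If the right side vanished along a sequence of times tending to infinity, the two variances would have the same limit. This is a contradiction. ∎

## References

[BCP] Bertini L., Cancrini N., Posta G., Quantitative ergodicity for the symmetric exclusion process with stationary initial data. Electron. Commun. Probab. **26** (2021); arXiv:2101.02487.

[BZ] Bertini L., Zegarlinski B., Coercive inequalities for Kawasaki dynamics: the product case. Markov Proc. Rel. Fields **5** (1999).

[Bl] Blachman N. M., The convolution inequality for entropy powers. IEEE Trans. Inform. Theory **11**, 267–271 (1965).

[BD] Bodineau T., Dagallier B., Large deviations for out of equilibrium correlations in the symmetric simple exclusion process. arXiv:2212.11561 (2022).

[BBL] Borcea J., Brändén P., Liggett T. M., Negative dependence and the geometry of polynomials. J. Amer. Math. Soc. **22**, 521–567 (2009).

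[B1] Bradley R. C., On the spectral density and asymptotic normality of weakly dependent random fields. J. Theoret. Probab. **5**, 355–373 (1992).

[B2] Bradley R. C., Equivalent mixing conditions for random fields. Ann. Probab. **21**, 1921–1926 (1993).

[BS] Bryc W., Smoleński W., Moment conditions for almost sure convergence of weakly correlated random variables. Proc. Amer. Math. Soc. **119**, 629–635 (1993).

[CG] Cancrini N., Galves A., Approach to equilibrium in the symmetric simple exclusion process. Markov Proc. Rel. Fields, 175–184 (1995).

[CCR] Chazottes J.-R., Collet P., Redig F., Coupling, concentration inequalities and stochastic dynamics. J. Math. Phys. **49** (2008); arXiv:0708.2152.

[C] Chen J. P., Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori. arXiv:2609.10304 (2026).

[DLS] Derrida B., Lebowitz J. L., Speer E. R., Entropy of open lattice systems. J. Stat. Phys. **126** (2007); arXiv:0704.3742.

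[FGL] Ferrari P. A., Galves A., Landim C., Rate of convergence to equilibrium of symmetric simple exclusion processes. Markov Proc. Rel. Fields **6** (2000); arXiv:math/9912008.

[GY] Gu C., Yang L., Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes. arXiv:2509.20797 (2025).

[GPV] Guo M. Z., Papanicolaou G. C., Varadhan S. R. S., Nonlinear diffusion limit for a system with nearest neighbor interactions. Comm. Math. Phys. **118**, 31–59 (1988).

[JLQY] Janvresse E., Landim C., Quastel J., Yau H. T., Relaxation to equilibrium of conservative dynamics I: zero range processes. Ann. Probab. **27**, 325–360 (1999).

[K] Kieffer J. C., A generalized Shannon–McMillan theorem for the action of an amenable group on a probability space. Ann. Probab. **3**, 1031–1037 (1975).

[Li] Liggett T. M., *Interacting Particle Systems.* Springer (1985).

[M] Marton K., A simple proof of the blowing-up lemma. IEEE Trans. Inform. Theory **32**, 445–446 (1986).
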